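\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{Main}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Cr}{\mathrm{Cr}}

\begin{document}
\title{The Galois group of a generalized Calogero-Moser space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Using the factorization of generalized Calogero-Moser spaces, \cite{BE}, \cite{Be}, we determine the Galois group with which Bonnaf\'e and Rouquier define Calogero-Moser cells. For an irreducible complex reflection group $W$ of rank at least two it is the symmetric group on $|W|$ letters, unless $-1\in W$ and all reflections are involutions. In that case it is the Weyl group of type $D_{|W|/2}$.
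\end{abstract}

\section{Introduction}

This paper computes the monodromy of the generalized Calogero-Moser space $X_\bc(W)$ of a complex reflection group $W\subset GL(\h)$ over its two systems of Hamiltonians. These define a finite flat morphism of degree $|W|$,
\[
\Upsilon=(\pi,\varpi): X_\bc(W)\longrightarrow \h/W\times\h^*/W .
\]
Bonnaf\'e and Rouquier, \cite{BR1}, \cite{BR2}, let the parameter $\bc$ vary and pass to the Galois closure. Its Galois group $G$ permutes the set $W$, and the Calogero-Moser cells are by definition the orbits of certain inertia subgroups of $G$. They computed $G$ for cyclic groups and in type $B_2$, and left its determination in general open. Bonnaf\'e, \cite{Bo}, treated the odd dihedral groups. To our knowledge these are the only irreducible cases in which $G$ was known.

Call $W$ \textit{involutive} if $-1\in W$ and every reflection in $W$ has order two. In that case let $D(W)$ be the group of even permutations of the set $W$ that commute with $w\mapsto -w$. This is a Weyl group of type $D_{|W|/2}$. We write $G_\bc\subseteq G$ for the monodromy group at a fixed parameter.

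\begin{Main}
Let $W$ be irreducible, of rank at least two. Then
\[
G=\begin{cases} D(W) & \text{if $W$ is involutive,}\\ \Sym(W) & \text{otherwise.}\end{cases}
\]
Moreover $G_\bc=G$ for every admissible parameter $\bc$.
\end{Main}

Admissibility is an explicit condition in rank one (Definition \ref{defn:adm}). It holds for generic $\bc$ and for non-zero constant $\bc$. When all reflections are involutions, it says only that $\bc$ vanishes nowhere. We do not determine $G_\bc$ at the remaining parameters. Since $G$ is a symmetric group in rank one, and is multiplicative in $W$, the theorem gives $G$ for every complex reflection group. In particular, $G$ is always a Weyl group.

The main tool is Bellamy's idea, \cite{Be}, of applying the isomorphism of Bezrukavnikov and Etingof, \cite{BE}, at $t=0$. It identifies $X_\bc(W)$, near a fibre of $\pi$, with the Calogero-Moser space of a parabolic subgroup. As in Harris' work on enumerative problems, \cite{H}, we then look for a simple branch point. Factorization along one reflecting hyperplane produces many branch divisors, but these agree in large clusters to leading order. We separate them by factorizing both $\pi$ and $\varpi$ at the same point, along two different hyperplanes.

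\section{The rational Cherednik algebra}

\subsection{Definitions and notation}

From now on $W$ is irreducible of rank at least two, with set of reflections $\mathcal S$. The letters $H,K$ denote reflecting hyperplanes. The pointwise stabilizer $W_H$ is cyclic of order $e_H$, and the setwise stabilizer is written $N_H$. Choose $\alpha_H\in\h^*$ with kernel $H$, and $\alpha_H^\vee\in\h$ spanning the $W_H$-stable complement of $H$, with $\alpha_H(\alpha_H^\vee)=1$. We also index these by any $s\in W_H\setminus\{1\}$. Put $H^*=\ker\alpha_H^\vee\subset\h^*$. The $W_H$-equivariant projections onto $H$ and $H^*$ are written $x\mapsto x_H$ and $p\mapsto p_H$.

Let $H^\circ\subset H$ and $H^{*\circ}\subset H^*$ be the sets of points lying on no other reflecting hyperplane. By Steinberg's theorem, such points have stabilizer $W_H$. We say that $K$ is \textit{adjacent} to $H$ if $K\neq H$ and $\alpha_K(\alpha_H^\vee)\ne0$. Equivalently, $\alpha_H$ and $\alpha_K$ are neither proportional nor orthogonal for a $W$-invariant Hermitian form.

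For a $W$-invariant function $\bc:\mathcal S\to\C$, the rational Cherednik algebra $\mathsf H_\bc$ at $t=0$ is the quotient of $T(\h\oplus\h^*)\rtimes W$ by
\[
[\xi,\xi']=[y,y']=0,\qquad [y,\xi]=\sum_{s\in\mathcal S}\bc(s)\,(\det(s)^{-1}-1)\,\alpha_s(y)\,\xi(\alpha_s^\vee)\,s,
\]
for $\xi,\xi'\in\h^*$ and $y,y'\in\h$. The spectrum of its centre is $X_\bc=X_\bc(W)$. We use the following standard facts from \cite{EG} and \cite{BR2}. They also hold with $\bc$ indeterminate, compatibly with specialization.

\begin{enumerate}
\item The centre is a domain, free of rank $|W|$ over $\C[\h]^W\otimes\C[\h^*]^W$. This defines $\Upsilon=(\pi,\varpi):X_\bc\to\cB:=\h/W\times\h^*/W$. We have $X_0=(\h\times\h^*)/W$, whose points are written $[x,p]$.
\item Sending $y$ to the Dunkl operator
\[
D_y=y+\sum_{s\in\mathcal S}\bc(s)\frac{\alpha_s(y)}{\alpha_s}\,s
\]
embeds $\mathsf H_\bc$ in $\C[\h_\reg\times\h^*]\rtimes W$, and identifies $\pi^{-1}(\h_\reg/W)$ with $(\h_\reg\times\h^*)/W$. We call the resulting local coordinates \textit{Dunkl coordinates}.
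\item The generic algebra is bigraded, with $\xi$, $y$, $\bc$ in degrees $(1,0)$, $(0,1)$, $(1,1)$. The roles of $\h$ and $\h^*$ can be exchanged.
\end{enumerate}

\subsection{Monodromy}

Let $\mathcal C$ be the space of parameters. The group $G$ is the monodromy group of the generic Calogero-Moser space over $\mathcal C\times\cB$, and $G_\bc$ is that of $X_\bc\to\cB$. For fixed $\bc$, let $\cX\to\cB\times\C$ be the family with fibre $X_{\epsilon\bc}$ over $\epsilon\in\C$. The grading trivializes this family over $\epsilon\neq0$, so its monodromy group is also $G_\bc$.

Following \cite{BR2}, we take as base point a point with $\epsilon=0$, represented by $(x_0,\lambda_0)\in\h_\reg\times\h^*_\reg$, and label the point $[x_0,w\lambda_0]$ of its fibre by $w\in W$. Moving $(x_0,\lambda_0)$ in $\h_\reg\times\h^*_\reg$ preserves the labels. Thus $G_\bc\subseteq G\subseteq\Sym(W)$. Loops inside $\epsilon=0$ show that $G_\bc$ contains all left and right translations of $W$.

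If $W$ is involutive, then $\xi\mapsto\xi$, $y\mapsto-y$, $w\mapsto\det(w)w$ is an automorphism of the generic algebra fixing $\C[\h]^W\otimes\C[\h^*]^W$. On $X_0$ it induces $[x,p]\mapsto[x,-p]$. Hence, as observed in \cite{BR2}, $G$ commutes with $w\mapsto-w$.

\subsection{Rank one}

Set $\kappa_H=\sum_{s\in W_H\setminus\{1\}}\bc(s)s$. Its eigenvalues $k_{H,\chi}=\chi(\kappa_H)$, for $\chi\in\mathrm{Irr}\,W_H$, are arbitrary numbers with sum zero. Put
\[
f_{H,\epsilon}(z)=\prod_\chi(z+\epsilon k_{H,\chi})\equiv z^{e_H} \pmod{\epsilon^2},\qquad f_H=f_{H,1}.
\]
The Cherednik algebra of $(W_H,\h)$ at the parameter $\epsilon\bc$ has the central elements
\[
A=\alpha_H^{e_H},\qquad B=(\alpha_H^\vee)^{e_H},\qquad z=\alpha_H\alpha_H^\vee-\epsilon\kappa_H,
\]
and its Calogero-Moser space is
\begin{equation}\label{eq:rankone}
\{AB=f_{H,\epsilon}(z)\}\times H\times H^*.
\end{equation}
In Dunkl coordinates, $A=\alpha_H(x)^{e_H}$ and $z=\alpha_H(x)p(\alpha_H^\vee)$. Exchanging $\h$ and $\h^*$ exchanges $A$ and $B$. It does not change $f_H$, because $z$ is normalized by the condition that the roots of $f_H$ sum to zero.

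Let $\Cr_H$ be the set of critical points of $f_H$ at which $f_H$ does not vanish.

\begin{defn}\label{defn:adm}
The parameter $\bc$ is \textit{admissible} if, for every $H$,
\begin{enumerate}
\item[(a)] the multiplicities of the roots of $f_H$ have greatest common divisor $1$;
\item[(b)] each $\tau\in\Cr_H$ is a simple zero of $f_H'$, and the numbers $f_H(\tau)^{|W|}$, for $\tau\in\Cr_H$, are pairwise distinct.
\end{enumerate}
\end{defn}

If $f_H$ has $r$ distinct roots, then these conditions give $|\Cr_H|=r-1\geq1$. They hold on a dense open subset of $\mathcal C$, since the critical values of a polynomial can be prescribed freely. They also hold when $\bc$ takes a constant value $k\ne0$ on $W_H\setminus\{1\}$, for then $f_H=(z+(e_H-1)k)(z-k)^{e_H-1}$.

\subsection{Factorization}

We need the isomorphism of \cite[Theorem 3.2]{BE} at $t=0$, as in \cite{Be}, but on a neighbourhood of a fibre and compatibly with Dunkl coordinates. We include the short proof. Let $U=\h\setminus\bigcup_{K\ne H}K$, and let $\cX_H$ be the part of the family (\ref{eq:rankone}) lying over $U/W_H$.

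\begin{prop}\label{prop:fact}
There is an $N_H$-invariant morphism $\cX_H\to\cX$ over $\C$, covering $U/W_H\to\h/W$, which in Dunkl coordinates is the quotient map
\[
(\h_\reg\times\h^*)/W_H\longrightarrow(\h_\reg\times\h^*)/W .
\]
It is a local isomorphism at the point $[b,\mu]$ of $\epsilon=0$ whenever $b\in H^\circ$ and $\mu(\alpha_H^\vee)\neq0$.
\end{prop}

\begin{proof}
Work inside $\C[\epsilon][\h_\reg\times\h^*]\rtimes W$. Let $R$ be the Cherednik algebra of $W_H$, localized to $U$, and let $M=\bigoplus_{w\in W_H\backslash W}Rw$. We have $D_y\in R+\sum_{s\notin W_H}\C[\epsilon][U]s$ and $wD_y=D_{wy}w$. Hence $M$ is stable under right multiplication by the Cherednik algebra of $W$, and so contains it. A central element of that algebra is a $W$-invariant function. It therefore lies in the summand $R$, and is central there. This defines the morphism.

At $\epsilon=0$ the morphism is $(U\times\h^*)/W_H\to(\h\times\h^*)/W$. Since $(b,\mu)$ has trivial stabilizer, this is a local isomorphism of smooth varieties at $[b,\mu]$. The last claim follows because both families are flat.
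\end{proof}

\section{The branch locus}

Fix an admissible $\bc$. All local statements refer to the analytic topology.

Let $(b,\mu)\in\h\times\h^*$ have trivial stabilizer. A \textit{normal chart} at $[b,\mu]$ is a system of local coordinates $(x,p,\epsilon)$ on $\cX$, with $(x,p)$ near $(b,\mu)$, which inverts the quotient map at $\epsilon=0$ and satisfies
\[
\pi\equiv Wx,\qquad \varpi\equiv Wp \pmod{\epsilon^2}.
\]
Near $b\in H^\circ$ we give the orbit of $x$ in $\h/W$ the coordinates $(x_H,\alpha_H(x)^{e_H})$. We do the same on $\h^*/W$.

\begin{lem}\label{lem:chart}
\begin{enumerate}
\item[(i)] Two normal charts at $[b,\mu]$ agree modulo $\epsilon^2$.
\item[(ii)] If $b\in H^\circ$, there is a normal chart in which $B=p(\alpha_H^\vee)^{e_H}$, $z=\alpha_H(x)p(\alpha_H^\vee)$ and
\[
\pi=\big(x_H,\ f_{H,\epsilon}(z)/B\big).
\]
\item[(iii)] If $\mu\in K^{*\circ}$, there is a normal chart in which
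\[
\varpi=\big(p_K,\ f_{K,\epsilon}\big(\alpha_K(x)p(\alpha_K^\vee)\big)/\alpha_K(x)^{e_K}\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) To first order in $\epsilon$ the charts differ by a vector field on $X_0$ which is killed by $d\Upsilon$. It vanishes because $\Upsilon$ is generically \'etale.

(ii) By Proposition \ref{prop:fact} we may work on (\ref{eq:rankone}), near a point where $B\neq0$. Take the root $B^{1/e_H}$ close to $\mu(\alpha_H^\vee)$. Define $(x,p)$ by $p(\alpha_H^\vee)=B^{1/e_H}$ and $\alpha_H(x)=zB^{-1/e_H}$, with $(x_H,p_H)$ the coordinates on $H\times H^*$. This is a chart in which the stated formulas hold.

Where $z\neq0$, it agrees with Dunkl coordinates modulo $\epsilon^2$, because $f_{H,\epsilon}\equiv z^{e_H}$. Dunkl coordinates are normal. Indeed, for $F\in\C[\h^*]^W$ the central element $F(D)$ equals its coefficient of $1\in W$. The terms linear in $\epsilon$ contain exactly one reflection, so $F(D)\equiv F(p)$ modulo $\epsilon^2$. Thus the congruences defining a normal chart hold on a dense subset of $\epsilon=0$, and hence everywhere.

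(iii) Exchange $\h$ and $\h^*$.
\end{proof}

\subsection{One hyperplane}

Fix $H$, and drop it from the notation $\alpha,\alpha^\vee,e,f$. Let $b\in H^\circ$ and $\mu\in\h^*_\reg$, and take the chart of Lemma \ref{lem:chart}(ii). Near $[b,\mu]$ the map $\varpi$ lifts to a map $\lambda$ with values near $\mu$, and $\lambda\equiv p$ modulo $\epsilon^2$. Putting $v=x_H$, we obtain coordinates $(z,v,\lambda,\epsilon)$ in which $\cX\to\cB\times\C$ is
\begin{equation}\label{eq:local}
(z,v,\lambda,\epsilon)\longmapsto(A,v,\lambda,\epsilon),\qquad A=f_\epsilon(z)/B,\qquad B=\lambda(\alpha^\vee)^e+O(\epsilon^2).
\end{equation}

For fixed $(v,\lambda,\epsilon)$ this is a connected cover of degree $e$ of a disc, with $e-1$ critical points counted with multiplicity. Let $\epsilon\ne0$. If $f$ has $r$ distinct roots, then the zeros of $f_\epsilon$ account for $e-r$ of the critical points. With $z=\epsilon t$, the others satisfy
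\begin{equation}\label{eq:crit}
f'(t)=\epsilon f(t)\,\partial_z\log B .
\end{equation}
For each $\tau\in\Cr_H$ this equation has a unique holomorphic solution $t=\tau+O(\epsilon^3)$. These are the remaining $r-1$ critical points, and each is simple. The corresponding critical value is $A=\epsilon^e\Phi_\tau$, where
\begin{equation}\label{eq:Psi}
\Phi_\tau=\frac{f(\tau)}{\lambda(\alpha^\vee)^{e}}\,\Psi_\tau,\qquad
\Psi_\tau(v,\lambda,\epsilon)=\frac{f(t)}{f(\tau)}\cdot\frac{\lambda(\alpha^\vee)^e}{B}=1+O(\epsilon^2).
\end{equation}

The functions $z,v,B$ are defined on all of $\cX_H$. So $\Phi_\tau$ and $\Psi_\tau$ are germs of holomorphic functions along the whole connected set $H^\circ\times\h^*_\reg\times\{0\}$. The $N_H$-invariance in Proposition \ref{prop:fact} gives
\begin{equation}\label{eq:equiv}
\Psi_\tau(uv,u\lambda,\epsilon)=\Psi_\tau(v,\lambda,\epsilon)\qquad(u\in N_H).
\end{equation}

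\subsection{Two hyperplanes}

We now find the behaviour of $\Psi_\tau$ as $\lambda$ approaches a hyperplane $K^*$. Let $\theta_K(\rho)$ be the convergent power series determined by
\[
\prod_\chi\big(1+\theta_K(\rho)+k_{K,\chi}\,\rho\big)=1,\qquad\theta_K(0)=0.
\]
It is not zero, since the $k_{K,\chi}$ do not all vanish.

\begin{lem}\label{lem:corner}
Let $K\neq H$, $b\in H^\circ$ and $\mu\in K^{*\circ}$. Put $\ell=\lambda(\alpha_K^\vee)$. Then $\Psi_\tau(v,\lambda,\eta\ell)$ extends holomorphically to a neighbourhood of $(v,\lambda,\eta)=(b,\mu,0)$, and
\[
\Psi_\tau(v,\lambda,\eta\ell)=1-e\,\ell\,\frac{\alpha_K(\alpha^\vee)}{\lambda(\alpha^\vee)}\;\theta_K\!\left(\frac{\eta}{\alpha_K(v)}\right)+O(\ell^2).
\]
\end{lem}

\begin{proof}
The stabilizer of $(b,\mu)$ is $W_H\cap W_K=1$. Let $(x,p)$ and $(\tilde x,\tilde p)$ be the charts at $[b,\mu]$ given by parts (ii) and (iii) of Lemma \ref{lem:chart}. By part (i) they differ by $O(\epsilon^2)$, which is $O(\ell^2)$ after substituting $\epsilon=\eta\ell$.

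In the second chart, the equation $\varpi=W\lambda$ reads
\[
\tilde p_K=\lambda_K,\qquad f_{K,\eta\ell}\big(\alpha_K(\tilde x)\,\tilde p(\alpha_K^\vee)\big)=\big(\alpha_K(\tilde x)\,\ell\big)^{e_K}.
\]
The solution which equals $\lambda$ at $\eta=0$ is
\[
\tilde p=\lambda+\ell\,\theta_K\big(\eta/\alpha_K(\tilde x)\big)\,\alpha_K .
\]
Thus $x,p,z,v,B$ are holomorphic functions of $(\tilde x,\lambda,\eta)$, including at $\ell=0$. There $(z,v)=(\alpha(\tilde x)\lambda(\alpha^\vee),\tilde x_H)$, so we may use $(z,v,\lambda,\eta)$ as variables. Since $B=p(\alpha^\vee)^e$, we have
\[
B=\Big(\lambda(\alpha^\vee)+\ell\,\alpha_K(\alpha^\vee)\,\theta_K\big(\eta/\alpha_K(\tilde x)\big)\Big)^e+O(\ell^2).
\]

In particular $\partial_z\log B=O(\ell)$. So (\ref{eq:crit}) has a holomorphic solution $t=\tau+O(\ell^2)$. For $\ell\ne0$ and small $\eta$ it is, by uniqueness, the solution used in (\ref{eq:Psi}). At this critical point $z=\eta\ell t=O(\ell)$, and hence $\tilde x=v+O(\ell)$. Substituting in (\ref{eq:Psi}) gives the formula.
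\end{proof}

\subsection{Separating the branches}

\begin{lem}\label{lem:roots}
There is a reflecting hyperplane $H_0$ with the following property. Let $u\in N_{H_0}$. Suppose that, for every $K$ adjacent to $H_0$, the form $\alpha_K|_{H_0}$ is an eigenvector of $u$ with eigenvalue $\pm1$, and with eigenvalue $1$ if $e_K\geq3$. Then either $u|_{H_0}=1$, or $u|_{H_0}=-1$ and all reflections in $W$ have order two.
\end{lem}

\begin{proof}
Give the roots length one for an invariant Hermitian form $\langle\,,\rangle$. If some $K$ has $e_K\ge3$, choose $H_0$ adjacent to it, as we may by irreducibility. Otherwise, if some pair of roots satisfies $|\langle\beta,\gamma\rangle|^2=1/4$, let $H_0=\ker\beta$. In the remaining case choose any $H_0$. Write $\alpha=\alpha_{H_0}$.

The span of the roots not orthogonal to $\alpha$ is stable under every reflection. Indeed, the root of that reflection either lies in the span or is orthogonal to $\alpha$. The span is therefore $\h^*$, and the forms $\alpha_K|_{H_0}$, for $K$ adjacent to $H_0$, span the dual of $H_0$. In view of the choice of $H_0$, it suffices to show that they all have the same eigenvalue.

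Suppose that $\beta=a\alpha+\beta_0$ and $\gamma=a'\alpha+\gamma_0$ are roots of adjacent hyperplanes with opposite eigenvalues, where $\beta_0,\gamma_0\perp\alpha$. Then $\beta_0\perp\gamma_0$, so $\langle\gamma,\beta\rangle=a'\bar a\neq0$. Let $s$ be any reflection with $s\beta=\zeta\beta$, $\zeta\neq1$. The restriction to $H_0$ of the root
\[
s\gamma=\gamma-(1-\zeta)a'\bar a\,\beta
\]
has non-zero components in both eigenspaces. Hence $s\gamma\perp\alpha$, that is, $(1-\zeta)|a|^2=1$. This forces $\zeta=-1$ and $|a|^2=1/2$.

Every hyperplane adjacent to $H_0$ can play the role of $\ker\beta$. So all of them have $e_K=2$ and $|\langle\alpha_K,\alpha\rangle|^2=1/2$. Moreover $|\langle\beta,\gamma\rangle|^2=1/4$. This contradicts the choice of $H_0$ in each of the three cases.
\end{proof}

\begin{prop}\label{prop:sep}
Let $\tau,\tau'\in\Cr_H$ and $u\in W$, and suppose that
\[
\Phi_{\tau'}(v,u\lambda,\epsilon)=\Phi_\tau(v,\lambda,\epsilon)
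\]
near some point of $H^\circ\times\h^*_\reg\times\{0\}$. Then $\tau'=\tau$ and $u\in N_H$. If $H=H_0$, then either $u\in W_H$, or $W$ is involutive and $u\in-W_H$.
\end{prop}

\begin{proof}
By connectedness the identity holds along all of $H^\circ\times\h^*_\reg\times\{0\}$. Setting $\epsilon=0$ in (\ref{eq:Psi}) shows that $u\alpha^\vee=\omega\alpha^\vee$ for some $\omega$ with $\omega^ef(\tau')=f(\tau)$. Thus $u\in N_H$. As $\omega^{|W|}=1$, admissibility gives $\tau'=\tau$ and $\omega^e=1$. By (\ref{eq:equiv}), the identity now reads
\[
\Psi_\tau(u^{-1}v,\lambda,\epsilon)=\Psi_\tau(v,\lambda,\epsilon).
\]

Let $K$ be adjacent to $H$. Apply Lemma \ref{lem:corner} to both sides and compare the coefficients of $\ell$. We obtain
\[
\theta_K\big(\eta/\alpha_K(u^{-1}v)\big)=\theta_K\big(\eta/\alpha_K(v)\big).
\]
The first non-zero coefficient of $\theta_K$ shows that $\zeta=\alpha_K(u^{-1}v)/\alpha_K(v)$ is a root of unity, and hence independent of $v$. So $\alpha_K|_H$ is an eigenvector of $u$ with eigenvalue $\zeta$. In particular $\zeta^{|W|}=1$. We also have $\theta_K(\zeta\rho)=\theta_K(\rho)$.

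For large $y$ put $\phi(y)=y\,(1+\theta_K(1/y))$. Then $f_K(\phi(y))=y^{e_K}$ and $\phi(\zeta y)=\zeta\phi(y)$. Therefore
\[
f_K(\zeta z)=\zeta^{e_K}f_K(z).
\]
By condition (b), multiplication by $\zeta$ fixes every point of $\Cr_K$. Suppose that $\zeta\ne1$. Then $\Cr_K=\{0\}$, so $f_K$ has exactly two distinct roots, both non-zero, and $\zeta$ exchanges them. Hence $\zeta=-1$ and the two roots have equal multiplicity. By condition (a), $e_K=2$.

If $H=H_0$, Lemma \ref{lem:roots} now applies. If $u|_H=1$, then $u\in W_H$. If $u|_H=-1$, then all reflections have order two and $\omega=\pm1$. So $u\in -W_H$, which implies that $-1\in W$.
\end{proof}

\section{The Galois group}

Let $b\in H^\circ$ and $\mu\in\h^*_\reg$. The points of $\cX$ over $(Wb,W\mu,0)$ are the $[b,w\mu]$, one for each coset $W_Hw$. Over a small polydisc with coordinates $(A,v,\lambda,\epsilon)$, the space $\cX$ is therefore a disjoint union of covers of the form (\ref{eq:local}). The sheets of the cover through $[b,w\mu]$ are labelled by the elements of $W_Hw$. The branch locus consists of the graphs
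\[
\Gamma_{\tau,w}:\quad A=\epsilon^e\,\Phi_\tau(v,w\lambda,\epsilon),
\]
together with $A=0$ if $f_H$ has a multiple root.

Choose $(v,\lambda,\epsilon)$ general, so that distinct branches meet the $A$-disc in distinct points. Let $L_H\subseteq G_\bc$ be the monodromy group of this disc. It preserves every coset $W_Hw$. Let $T_H\subseteq L_H$ be the set of all $L_H$-conjugates of the monodromies around the graphs $\Gamma_{\tau,1}$, for $\tau\in\Cr_H$.

\begin{prop}\label{prop:local}
\begin{enumerate}
\item[(i)] Each $g\in T_H$ acts on every coset $W_Hw$ trivially or as a transposition. It acts non-trivially on $W_H$, and fixes every point outside $N_H$.
\item[(ii)] The group generated by $T_H$ is transitive on $W_H$.
\item[(iii)] If $W$ is not involutive, then every $g\in T_{H_0}$ is a transposition. If $W$ is involutive, then $g=(1,s)(-1,-s)$, where $W_{H_0}=\{1,s\}$.
\end{enumerate}
\end{prop}

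\begin{proof}
The monodromy around $\Gamma_{\tau,1}$ is a product of transpositions, one in the coset $W_Hu$ for each pair $(\tau',W_Hu)$ with $\Gamma_{\tau',u}=\Gamma_{\tau,1}$. So (i) and (iii) follow from Proposition \ref{prop:sep}. In the involutive case we also use that $g$ commutes with $w\mapsto-w$.

For (ii), note that $L_H$ is transitive on $W_H$. Its action there is generated by $T_H$ and the monodromy $g_0$ around $A=0$. Since $\langle T_H\rangle$ is normal in $L_H$, its orbits on $W_H$ are permuted cyclically by $g_0$. Their number therefore divides the length of every cycle of $g_0$ on $W_H$. These lengths are the multiplicities of the roots of $f_H$. By condition (a) there is only one orbit.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\bc$ be admissible. If $W$ is involutive then $G_\bc=G=D(W)$. Otherwise $G_\bc=G=\Sym(W)$.
\end{thm}

\begin{proof}
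Let $T$ be the normal subgroup of $G_\bc$ generated by $T_{H_0}$. We first show that $T$ is transitive on $W$. Its orbits are permuted by $G_\bc$, which contains the left and right translations. They are therefore the cosets of a normal subgroup $N$ of $W$. By Proposition \ref{prop:local}(ii), $N$ contains $W_{H_0}$, and hence all its conjugates.

Let $H$ be a hyperplane not conjugate to $H_0$. The conjugates of $\alpha_{H_0}$ span $\h^*$, so some conjugate of $H_0$ is adjacent to $H$. A reflection $s$ in that hyperplane lies in $N$ but not in $N_H$. For any $w$, the elements $w$ and $sw$ cannot both lie in $N_H$. By Proposition \ref{prop:local}(i), each $g\in T_H$ thus fixes a point of every coset of $N$, and so preserves every coset. Part (ii) of that proposition gives $W_H\subseteq N$. Hence $N$ contains all reflections, and $N=W$.

If $W$ is not involutive, then $T$ is a transitive group generated by transpositions. So $T=G_\bc=G=\Sym(W)$.

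From now on let $W$ be involutive. Then $T$ is generated by permutations $(a,a')(-a,-a')$ with $a'\neq\pm a$. These define a connected graph on $W/\{\pm1\}$. The generators in a spanning tree generate a copy of $S_{|W|/2}$ with two orbits on $W$. By transitivity some further generator joins these orbits, and together they generate $D(W)$. Thus
\[
D(W)=T\subseteq G_\bc\subseteq G .
\]
Since $G$ commutes with $w\mapsto-w$, it remains to show that it consists of even permutations.

We begin with $G_\bc$. The branch locus of $\cX$ in the affine space $\cB\times\C$ is defined by the discriminant. This is homogeneous for the total grading, whose weights are positive, and it does not vanish identically on $\epsilon=0$. So each irreducible component of the branch locus meets $\epsilon=0$ in a non-empty divisor of $\cB$. That divisor lies in the branch locus of $X_0$, and therefore contains the image of some $H\times\h^*$ or $\h\times H^*$.

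By symmetry, assume the former. As $f_H$ has no multiple root, the component contains one of the graphs $\Gamma_{\tau,w}$. Replacing $\mu$ by $w\mu$, we may take $w=1$. The monodromy around the component is then conjugate to some $g\in T_H$. This element is a product of transpositions in certain cosets $W_Hw$. Multiplication by $-1$ commutes with $g$, and permutes the cosets without fixed points because $-1\notin W_H$. So $g$ is even. Loops around the components generate the fundamental group of the complement, whence $G_\bc=D(W)$.

Finally, write the discriminant of the generic Calogero-Moser space as $\delta_1^2\delta_2$, with $\delta_2\in\C[\mathcal C\times\cB]$ squarefree. For general $\bc$ the polynomial $\delta_2(\bc,\cdot)$ is squarefree. It is also a square, because $G_\bc$ is even. Hence it is constant, and $\delta_2\in\C[\mathcal C]$. Every $X_\bc$ is reduced, so the discriminant vanishes identically on no fibre $\{\bc\}\times\cB$. Thus $\delta_2$ has no zeros and is constant. The discriminant is a square, and $G=D(W)$.
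\end{proof}

\begin{cor}\label{cor:base}
For admissible $\bc$, the pull-back of $\Upsilon$ to $\h\times\h^*$ also has monodromy group $G$. This group is solvable only when $W$ is of type $B_2$.
\end{cor}

\begin{proof}
The base change is Galois, so the monodromy group of the pull-back is normal in $G_\bc$. The loops defining $T_{H_0}$ do not encircle $A=0$, and so lift to $\h\times\h^*$. The group therefore contains $T=G$.

The group $\Sym(W)$ is not solvable because $|W|\geq6$. The group $D(W)$ is solvable only if $|W|\le8$, and the only involutive group of rank at least two of this size that is irreducible is $B_2$.
\end{proof}

Among the Coxeter groups, the involutive ones are $B_n$, $D_{2m}$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$ and $I_2(2m)$. In particular, Theorem \ref{thm:main} recovers the Weyl group of type $D_4$ found in \cite{BR2} for $B_2$, and the symmetric group found in \cite{Bo} for odd dihedral groups.

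\begin{example}
Let $W=S_n$ with $n\geq3$, and let $\bc\neq0$. Taking $\h=\C^n$ only adds a factor on which $\Upsilon$ is an isomorphism. By \cite[Theorem 1.23]{EG}, $X_\bc(S_n)$ is Wilson's space, \cite{W}, of conjugacy classes of pairs of $n\times n$ matrices $(X,Y)$ such that $[X,Y]+1$ has rank one. The map $\Upsilon$ records their spectra. If $X$ is diagonal with distinct entries $x_i$, then $Y$ can be taken to have diagonal entries $p_i$ and off-diagonal entries $(x_i-x_j)^{-1}$. The equation
\[
\det(t-Y)=\prod_{i=1}^n(t-\lambda_i)
\]
has $n!$ solutions $(p_1,\dots,p_n)$. These are the momenta of the Calogero-Moser particles with positions $x_i$ and asymptotic momenta $\lambda_i$. By Corollary \ref{cor:base}, their Galois group over $\C(x_1,\dots,x_n,\lambda_1,\dots,\lambda_n)$ is the full symmetric group $S_{n!}$.
\end{example}

\end{document}
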